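\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\UC}{U_{\rm C}}
\newcommand{\Umf}{U_{\rm mf}}
\newcommand{\Utv}{U_{\rm TV}}
\newcommand{\sax}{\sigma_{\rm ax}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi=\varphi

\title{Global Stability of Fast Front Solutions for the\\ Taylor-Couette Problem at Arbitrary Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fronts which invade the unstable Couette flow between infinitely long cylinders. Their existence and stability have been known for Reynolds numbers close to the critical one and for small perturbations. For fast fronts we remove both restrictions. At every supercritical Reynolds number there are modulated fronts of all sufficiently large speeds. In the moving frame they attract, exponentially in time, three-dimensional weak solutions with arbitrarily large initial perturbations which decay ahead of the front. If the spatially periodic problem leads from the Couette flow to spectrally stable Taylor vortices, of any amplitude, then the fronts leave these vortices behind and small perturbations decay diffusively in the whole cylinder.
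\end{abstract}

\section{Introduction}

In 1923 G.~I.~Taylor computed the rotation rate at which the laminar flow between two cylinders gives way to a stack of vortices \cite{Ta23}. In a long apparatus the vortices need not appear everywhere at once, but can spread behind a front. The mathematical theory of these fronts has so far been a bifurcation theory. In this paper we leave the neighborhood of the bifurcation point, and we also leave the neighborhood of the front.

The fluid occupies $\Omega=\R\times\Sigma$, where $\Sigma=\{z\in\R^2: r_1<|z|<r_2\}$ and $r_1>0$. We denote the axial coordinate by $x$ and polar coordinates in $\Sigma$ by $(r,\theta)$. The inner cylinder rotates and the outer one is at rest. We scale the viscosity to one, so that the Couette flow $\UC$ is an azimuthal field, depending only on $r$ and proportional to the Reynolds number $\cR$. The deviation $U$ from $\UC$ satisfies
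\begin{gather}
\partial_tU=\Delta U-(\UC\cdot\nabla)U-(U\cdot\nabla)\UC-(U\cdot\nabla)U-\nabla p~,\label{ns}\\
\nabla\cdot U=0~,\qquad U|_{\partial\Omega}=0~,\qquad \int_\Sigma U_{({\rm x})}\,dz=0~,\label{con}
\end{gather}
where $U_{({\rm x})}$ is the axial component. Above Taylor's threshold $\cR_c$ the solution $U=0$ is unstable to axisymmetric perturbations. A \emph{modulated front} with speed $c$ is a solution $F(x-ct,x,z)$ which is periodic in its second argument and tends to zero as its first argument tends to $+\infty$.

For $0<\cR-\cR_c\ll1$, Haragus and Schneider \cite{HS99} constructed modulated fronts which leave Taylor vortices $\Utv$ behind. Eckmann and Schneider proved their stability. Let $\sigma(\beta)$ be the growth rate of the linearization at $U=0$ in the norm $\|e^{\beta x}U\|_{L^2}$, and let $\jx=(1+x^2)^{1/2}$.

\begin{theorem}[\cite{ES00}]\label{thES}
Let $\cR-\cR_c>0$ be small, consider a front with the critical wavenumber, and let $\beta>0$ be a weight exponent with $\beta c>\sigma(\beta)$. If the initial perturbation is small in the norm $\|\jx(1+e^{\beta x})V_0\|_{H^2}$, then the perturbation $V$ exists globally, $e^{\beta(x-ct)}V$ decays exponentially, and, with constants $V_*$ and $d_0>0$,
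\begin{equation}\label{gauss}
\sup_\Omega\big|V(t)-V_*t^{-1/2}e^{-x^2/(4d_0t)}\partial_x\Utv\big|\le Ct^{-3/4}\qquad(t\ge1)~.
\end{equation}
\end{theorem}

We fix an \emph{arbitrary} $\cR>\cR_c$ and prove the following for large speeds.
\begin{enumerate}
\item[(i)] Modulated fronts exist, and they are determined by their exponential tails (Theorem~\ref{thex}).
\item[(ii)] They are \emph{globally} stable in the moving frame (Theorem~\ref{thmain}, the main result). The perturbation may be three-dimensional and arbitrarily large, it need not decay behind the front, and the perturbed flow need only be a weak solution. The condition on the weight is still the linear one, $\beta c>\sigma(\beta)$.
\item[(iii)] If the Couette flow evolves to stable Taylor vortices in the axially periodic problem, then the fronts leave these vortices behind (Theorem~\ref{thwake}). If the vortices are also diffusively stable, then \eqref{gauss} holds for small perturbations (Theorem~\ref{thdiff}).
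\end{enumerate}
Statements (i) and (ii) need no hypothesis on the spectrum of the front or on the flow behind it, which may be unstable. The price is a lower bound on the speed which is larger than the linear spreading speed. In particular, we do not recover Theorem~\ref{thES} for the slow fronts near onset.

Modulated fronts were first constructed for the Swift-Hohenberg equation \cite{CE86,EW91}. Stability results are in \cite{ES02,GSU04}, and a recent construction is in \cite{HJ26}. All of these concern small patterns. Stability and selection of pattern-forming fronts of large amplitude have recently been studied in the FitzHugh-Nagumo system \cite{ACRS23,ACR26,ACRS26}. Those results reach the selected speed. The fronts there are stationary in the moving frame, the analysis uses a separation of time scales, and the perturbations are small. Scheel \cite{Sc96} obtained fast traveling waves of semilinear equations in cylinders from the limit $c\to\infty$ by means of invariant manifolds. The same limit underlies (iii). For scalar equations, global convergence to the front selected by the tail is classical \cite{Uc78,Br83} and rests on the maximum principle. To our knowledge, neither modulated fronts far from onset nor their stability under large perturbations were known for the Navier-Stokes equations.

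Section~\ref{sideas} explains the mechanism for a model. Section~\ref{sweak} contains the estimates for weak solutions. In Section~\ref{sfront} we prove (i) and (ii), and in Section~\ref{swake} we prove (iii).

\section{Basic ideas}\label{sideas}

Consider $\partial_tu=\partial_x^2u+f(u)$ with $f(0)=0$ and $f'(0)=1$. Assume that all bounded solutions eventually take values in a fixed interval, on which $|f'|\le\Lambda$. The difference $v$ between a solution and a front of speed $c$ then satisfies
\[
\partial_tv=\partial_x^2v+a(x,t)v~,
\]
where $a\le\Lambda$ everywhere and $a\le1+\delta$ wherever both $v$ and the front are small. Here $\sigma(\beta)=1+\beta^2$. If $\beta c>\sigma(\beta)$, the weight $e^{\beta x}$ stabilizes the region ahead of the front \cite{Sa76,ES00}. It does not control the bulk, where the growth rate can be $\Lambda$. We therefore add a steeper exponential and try
\begin{equation}\label{barrier}
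|v|\le Ae^{-\rho t}\big(e^{-\beta\zeta}+e^{-\kappa\zeta}\big)~,\qquad\zeta=x-ct-y_0~,\quad\kappa\ge\beta~.
\end{equation}
If $A$ is small and $y_0$ is large, then \eqref{barrier} itself implies $a\le1+\delta$ for $\zeta\ge0$. For $\zeta<0$ the second exponential dominates. Hence the right hand side is a supersolution when $\beta c-\sigma(\beta)\ge\rho+\delta$ and $\kappa c-\kappa^2\ge\rho+2\Lambda$. The size of the initial perturbation affects only $y_0$. The condition on $c$ does not depend on it.

For \eqref{ns} there is no maximum principle, the pressure is nonlocal, and large solutions are not known to be bounded. We will instead propagate \eqref{barrier} for local energies, in unit time steps. This needs two facts about weak solutions. Their local energy is eventually bounded by a constant depending only on $\cR$, and their difference from an axisymmetric solution spreads with finite speed, up to exponential tails.

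\section{Weak solutions in the infinite cylinder}\label{sweak}

{\bf Notation.} Let $\Omega_y=(y-1,y+1)\times\Sigma$ and $\|\cdot\|_y=\|\cdot\|_{L^2(\Omega_y)}$. For a time interval $I$ of length at most 2 we set
\[
|V|_{y,I}=\sup_{t\in I}\|V(t)\|_y+\|\nabla V\|_{L^2(I\times\Omega_y)}~,\qquad
[f]_{y,I}=\|f\|_{L^{4/3}(I,L^{6/5}(\Omega_y))}~.
\]
An index $t$ in place of $I$ stands for $I=[t,t+1]$. The mean of $p$ over $\Sigma$ is $\bar p$, the Helmholtz projection is $P$, and $L$ is the linearization of \eqref{ns}, \eqref{con} at $U=0$. Constants may depend on $\cR$ and $\Sigma$. For fields vanishing on $\partial\Omega$, the H\"older and Sobolev inequalities give
\begin{equation}\label{bil}
[(V\cdot\nabla)W]_{y,I}\le C\sup_I\|V\|_y^{1/2}\,\|\nabla V\|_{L^2(I\times\Omega_y)}^{1/2}\|\nabla W\|_{L^2(I\times\Omega_y)}\le C|V|_{y,I}|W|_{y,I}~.
\end{equation}

By a \emph{solution} we mean a field $U$ with the following properties. It is weakly continuous in time with values in $L^2_{\rm loc}(\overline\Omega)$, and $\sup_y|U|_{y,I}<\infty$ for each compact $I$. It satisfies \eqref{con}, and it satisfies \eqref{ns} in the sense of distributions, with $p$ locally in $L^1_tL^2_x$ up to the boundary. Finally,
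\begin{multline}\label{lei}
\int\chi|U|^2\Big|_s^t+2\int_s^t\!\!\int\chi|\nabla U|^2\\
\le\int_s^t\!\!\int(\chi_t+\chi_{xx})|U|^2+\chi_x(|U|^2+2p)U_{({\rm x})}-2\chi\,U\cdot(U\cdot\nabla)\UC
\end{multline}
for all smooth compactly supported $\chi=\chi(x,t)\ge0$ and all $t>s$. This is required for the initial time $s$ and for almost all later $s$. We call these times \emph{good}. Since the flux vanishes, $p$ can be replaced by $p-\bar p$ in \eqref{lei}. A solution is \emph{entire} if it is defined for all $t\in\R$ and $\sup_{y,t}\|U(t)\|_y<\infty$.

This is the usual notion of a suitable weak solution, restricted to test functions of $x$ and $t$. See \cite{FKS05,Ze08} for constructions of weak solutions in unbounded domains. Our estimates hold for every solution. The only global existence theorem we use is the classical one for smooth axisymmetric data of finite energy in a domain which avoids the axis \cite{La69}.

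\subsection{The linear problem}

The Stokes operator in $L^q(\Omega)$, $1<q<\infty$, has the usual $W^{2,q}$ domain, generates an exponentially decaying analytic semigroup, and has maximal $L^m$ regularity in time for $1<m<\infty$ \cite{FR08,RF14}. We need local versions of these facts, for finitely many pairs $(m,q)$. Given $\kappa>0$, let
\[
(Kg)(y)=\int e^{-3\kappa|y-y'|}g(y')\,dy'~.
\]
We define $\sigma(\beta)=\lim_{t\to\infty}t^{-1}\log\|e^{\beta x}e^{tL}Pe^{-\beta x}\|_{L^2\to L^2}$, and we let $\sax(\beta)\le\sigma(\beta)$ be the same quantity for axisymmetric fields.

\begin{lemma}\label{lemlin}
There is a $\kappa\in(0,1]$ with the following properties. Let $u$ satisfy \eqref{con} and $\partial_tu-\Delta u+\nabla p=f$ on $I=[s,s+\tau]$, where $\tau\le2$ and $|u|_{y,I}+[f]_{y,I}=\OO(e^{2\kappa|y|})$.

{\rm(a)} If $u(s)=0$, the norms of $\partial_tu$ and $\nabla^ju$, $j\le2$, in $L^m(I,L^q(\Omega_y))$ are bounded by $CK$ applied to the same norm of $f$.

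{\rm(b)} In general $p-\bar p=p_0+p_1$, where
\[
\|p_0(t)\|_y\le C(t-s)^{-3/4}(K\|u(s)\|_\cdot)(y)~,\qquad
\|p_1\|_{L^{4/3}(I,L^2(\Omega_y))}\le C(K[f]_{\cdot,I})(y)~.
\]

{\rm(c)} The function $\sigma$ is convex on $[-3\kappa,3\kappa]$. For $0\le\beta\le\kappa$ and $\sigma'>\sigma(\beta)$ there are $C,\delta>0$, locally uniform in $\beta$, such that
\[
\|e^{tL}Pg\|_y\le Ce^{\sigma't}\int e^{-\beta(y-y')-\delta|y-y'|}\|g\|_{y'}\,dy'\qquad(t>0)~.
\]
Here $\|g\|_{y'}$ may be replaced by $(1+t^{-1/2})\|g\|_{L^{6/5}(\Omega_{y'})}$. For axisymmetric fields the same holds with $\sax$.
\end{lemma}

\begin{proof}
Exponential weights are treated in \cite{RF14}. For small exponents there is a short argument. Let $w(x)>0$ be bounded, with $|w^{(j)}|\le hw$ for $j=1,2,3$. Let $B$ be Bogovskii's right inverse of the divergence on $\Sigma$. Because $u$ has zero flux, $v=wu-w'(0,Bu_{({\rm x})})$ is well defined and satisfies \eqref{con}. Moreover $w\nabla p$ equals $-w'(p-\bar p)e_x$ plus a gradient. Thus $v$ solves the Stokes system with force $wf$ plus an error. In $L^q$ the error is at most $Ch$ times the weighted norms of $\partial_tu$, $\nabla^ju$ ($j\le2$) and $\nabla p$. The last of these is bounded by the others and by $f$, through the equation. For small $h$ the error is absorbed, so maximal regularity holds with the weight $w$. The same argument applies to the resolvent estimate, and hence to the smoothing estimates for the semigroup.

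By truncation these estimates extend to the weights $e^{3\kappa\langle x-y\rangle}$ and $e^{\beta x}$, $|\beta|\le3\kappa$, if $\kappa$ is small. Data supported in $\Omega_{y'}$ therefore produce a response of size $e^{-3\kappa|y-y'|}$ in $\Omega_y$, and we sum over a partition into cells. Testing with the decaying solutions of the backward problem, cut off as above, shows uniqueness among fields of growth $e^{2\kappa|y|}$. This proves (a). For bounded times the same statements hold for $L$, which is a lower order perturbation. In particular Duhamel's formula is valid in this class.

Let $p_1$ be the part of $p-\bar p$ due to $f$, and $p_0$ the part due to $u(s)$. The bound on $p_1$ follows from (a) and the embedding $W^{1,6/5}\subset L^2$. To bound $p_0$, let $f=0$ and let $u(s)$ be the projection of a field supported in one cell. Given $g$ with $\bar g=0$, solve the Neumann problem $\Delta\psi=g$ with $\bar\psi=0$. The spectral gap on $\Sigma$ gives $\|w^{-1}\psi\|_{H^2}\le C\|w^{-1}g\|_{L^2}$. Since $\partial_tu$ is orthogonal to gradients,
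\[
\int p_0\,g=-\int\Delta u\cdot\nabla\psi=\int\nabla u:\nabla^2\psi-\int_{\partial\Omega}\partial_nu\cdot\nabla\psi~.
\]
The trace inequality yields $\|wp_0\|_{L^2}\le C\|wu\|_{H^1}^{1/2}\|wu\|_{H^2}^{1/2}$. The smoothing estimates give the factor $(t-s)^{-3/4}$, and (b) follows by summation.

Convexity in (c) follows by interpolation between weighted $L^2$ spaces. Hence $\sigma(\beta\pm\delta)<\sigma'$ for small $\delta$. For $g$ supported in one cell we take the better of the bounds for the weights $e^{(\beta\pm\delta)x}$, and we sum over cells. The variant with $L^{6/5}$ follows from the short time smoothing $L^{6/5}\to W^{1,6/5}\subset L^2$.
\end{proof}

We fix this $\kappa$ from now on.

\subsection{Energy estimates}

The next result adapts Zelik's weighted energy method \cite{Ze08,AZ13} to moving walls, by means of Hopf's extension of the boundary values.

\begin{proposition}\label{propbd}
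There is an $M_0$ such that every solution satisfies $\sup_y|U|_{y,[t,t+2]}\le M_0$ for all large $t$. This bound holds for all $t$ if $U$ is entire or if $\sup_y\|U(0)\|_y\le1$. There is an $M\ge M_0$ such that it holds for all $t\ge0$, with $M$ in place of $M_0$, if $\sup_y\|U(0)\|_y\le M_0+1$.
\end{proposition}

\begin{proof}
Multiply $\UC$ by a cutoff in $r$ to obtain an azimuthal field $b$ with the same boundary values, supported within distance $h_1$ of the inner wall. Then $|\nabla b|\le C/h_1$. By Poincar\'e's inequality in the layer, we can fix $h_1$ so small that $2\int_\Sigma|\nabla b||Z|^2\le\frac14\int_\Sigma|\nabla Z|^2$ for all $Z$ vanishing on the walls. The field $Z=U+\UC-b$ satisfies \eqref{con} and the Stokes system with force
\[
f=-((Z+b)\cdot\nabla)Z-(Z\cdot\nabla)b+f_0~,\qquad f_0=\Delta b-(b\cdot\nabla)b~.
\]
It satisfies the corresponding local energy inequality, by \eqref{lei} and by \eqref{ns} tested with $\chi(\UC-b)$.

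Let $s_0$ be good and $t_1<\infty$, and let $N$ be the supremum of $\|Z(t)\|_y$ over $y\in\R$ and $t\in[s_0,t_1]$. Let $I=[s,t]\subset[s_0,t_1]$ with $s$ good and $t-s\le2$. For $0<h\le\kappa$ and $y_1\in\R$ put
\[
w=e^{-h\langle x-y_1\rangle}~,\qquad E(t)=\int w|Z(t)|^2~,\qquad D=\int_I\!\int w|\nabla Z|^2~.
\]
We use the test function $we^{\vartheta(t-s)}$, with a small $\vartheta>0$ determined by the Poincar\'e constant of $\Sigma$. The terms containing $\vartheta$, $\nabla b$ and $f_0$ are absorbed by less than half of the dissipation, up to an error $C/h$. Since $\|Z\|^3_{L^3(\Omega_y)}\le CN\|\nabla Z\|_y^2$, the terms $w''|Z|^2$ and $w'|Z|^2Z_{({\rm x})}$ contribute at most $Ch(1+N)D$. By Lemma~\ref{lemlin}(b), $p_0$ contributes at most $Ch\sup_IE$. With $e(y)=\int_I\|\nabla Z\|_y^2$, we have by \eqref{bil}
\[
[f]_{y,I}\le C(1+N)^{1/2}(1+e)^{3/4}~,\qquad\|Z\|_{L^4(I,L^2(\Omega_y))}\le CN^{1/2}e^{1/4}~.
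\]
The operator $K$ is bounded on $L^{4/3}(w\,dy)$, so $p_1$ contributes at most $Ch(1+N)(D+1/h)$.

Choose $h=h_0/(1+N)$ with a small constant $h_0$. Then
\[
e^{\vartheta(t-s)}E(t)+D\le E(s)+Ch\sup_IE+C/h~.
\]
This first bounds $\sup_IE$ by $2E(s)+C/h$, and then bounds the right hand side by $e^{\vartheta/2}E(s)+C/h$. We iterate along good times whose distances lie between 1 and 2, and take the supremum over $y_1$. With $N_0=\sup_y\|Z(s_0)\|_y$ we obtain
\begin{equation}\label{absorb}
\sup_y|Z|^2_{y,J}\le C(1+N)\big(1+e^{-\vartheta(t-s_0)/2}N_0^2\big)~,\qquad J=[t,t+2]\cap[s_0,t_1]~.
\end{equation}
In particular $N^2\le C(1+N)(1+N_0^2)$. So $N\le C(1+N_0^2)$, and we may take $t_1=\infty$.

Let $N_\infty=\limsup_{t\to\infty}\sup_y\|Z(t)\|_y$. For large $s_0$ we have $N\le N_\infty+1$, and \eqref{absorb} gives $N_\infty^2\le C(2+N_\infty)$. For an entire solution we let $s_0\to-\infty$ and get $N^2\le C(1+N)$. All assertions now follow from \eqref{absorb}.
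\end{proof}

Next we show that differences spread with finite speed. It is essential that one of the two solutions is axisymmetric, as in the stability theory for large symmetric flows \cite{PRST94}.

\begin{proposition}\label{proplip}
Let $U^1$ be an axisymmetric solution, $U^2$ any solution, and $V=U^2-U^1$. Let $s$ be good for $U^2$, let $J=[s,s+2]$, and assume $\sup_y|U^i|_{y,J}\le M'$ for $i=1,2$. Then
\begin{equation}\label{lip}
|V|_{y,J}\le C(M')\int e^{-2\kappa|y-y'|}\|V(s)\|_{y'}\,dy'~.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be independent of $\theta$. Apply the two-dimensional Ladyzhenskaya inequality for each fixed $\theta$ and integrate over $\theta$. This gives
\begin{equation}\label{lady}
\int_{\Omega_y}|G||W|^2\le C\|G\|_y\|W\|_y\|\nabla W\|_y
\end{equation}
for every $W$ vanishing on the walls, and likewise on longer cells. By duality, the averages of $U^i\otimes U^i$ over rotations are locally square integrable in space and time.

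Let $\chi(x)$ equal 1 on $\Omega_y$ and vanish for $|x-y|\ge2$. Only the rotational average of $U^2$ enters $\int\chi^2U^1\cdot U^2$. So the time derivative of this integral can be computed from the equations, after mollification in time. The pressure terms pair $L^1_tL^2_x$ with $L^\infty_tL^2_x$, and all other terms pair $L^2_tH^{-1}_x$ with $L^2_tH^1_0$. The same argument shows that $U^1$ satisfies \eqref{lei} with equality for all $s$. Adding the two energy relations and subtracting twice the mixed one, we find
\begin{multline*}
\int\chi^2|V|^2\Big|_s^t+2\int_s^t\!\!\int\chi^2|\nabla V|^2\le
\int_s^t\!\!\int(\chi^2)''|V|^2+(\chi^2)'\big(|V|^2U^2_{({\rm x})}+2(q-\bar q)V_{({\rm x})}\big)\\
-2\int_s^t\!\!\int\chi^2\,V\cdot(V\cdot\nabla)(\UC+U^1)~,
\end{multline*}
where $q$ is the difference of the pressures.

Let $I=[s,s+\tau]$. The field $V$ solves the Stokes system with a force satisfying $[f]_{y,I}\le C(M')|V|_{y,I}$. By Lemma~\ref{lemlin}(b) and $\|V\|^2_{L^4(\Omega_y)}\le C\|V\|_y^{1/2}\|\nabla V\|_y^{3/2}$, the first integral on the right is at most $C(M')\tau^{1/4}(K|V|_{\cdot,I})(y)^2$. In the second integral we use \eqref{lady} with $G=|\nabla U^1|$ and $W=\chi V$, followed by Young's and Gronwall's inequalities. The result is
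\[
|V|_{y,I}\le C(M')\big(\|\chi V(s)\|_{L^2}+\tau^{1/8}(K|V|_{\cdot,I})(y)\big)~.
\]
Let $w(y)$ be the integral in \eqref{lip} plus a constant $\delta>0$. Then $|w'|\le2\kappa w$, so $Kw\le Cw$. Also $\|\chi V(s)\|_{L^2}\le Cw(y)$. The supremum of $|V|_{y,I}/w(y)$ is finite, and hence at most $C(M')$ if $\tau\le\tau(M')$. We cover $J$ by a bounded number of such intervals starting at good times, keep the same $w$, and let $\delta\to0$.
\end{proof}

We will mostly use the average of \eqref{lip} over $s$:
\begin{equation}\label{lipav}
|V|_{y,t+1}\le C\int e^{-2\kappa|y-y'|}\int_t^{t+1}\|V(s)\|_{y'}\,ds\,dy'~.
\end{equation}

\begin{lemma}\label{lemreg}
Entire axisymmetric solutions satisfy $\|U(t)\|_{C^{3/2}(\overline\Omega)}+\|\partial_tU(t)\|_y\le C$, with a constant independent of $U$, $t$ and $y$.
\end{lemma}

\begin{proof}
All bounds below are uniform over cells and unit time intervals. Applying \eqref{lipav} to $U$ and its axial translates gives $|\partial_xU|_{y,t}\le C$. In the $(x,r)$ plane,
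\[
\|U\|^2_{L^\infty(\Omega_y)}\le C(\|U\|_y+\|\partial_xU\|_y)(\|\nabla U\|_y+\|\nabla\partial_xU\|_y)~.
\]
Thus $U\in L^4_tL^\infty_x$ and $(U\cdot\nabla)U\in L^{4/3}_tL^2_x$. Lemma~\ref{lemlin}(a), with a cutoff in time, gives $\partial_tU\in L_t^{4/3}L^2_x$. Now \eqref{lipav} for time translates gives $|\partial_tU|_{y,t}\le C$, and so $U\in L^\infty_tH^1_x$. By the two-dimensional embeddings, $(U\cdot\nabla)U\in L_t^\infty L_x^q$ for all $q<2$. Two more applications of Lemma~\ref{lemlin}(a) with large $m$, first with $q$ close to 2 and then with large $q$, give the H\"older bound.
\end{proof}

\section{The fronts and their global stability}\label{sfront}

By Fourier transform in $x$ and the spectral mapping theorem for analytic semigroups, $\sigma(\beta)$ is the supremum of $\Re\lambda$ over the normal modes $e^{\lambda t+(ik-\beta)x}\Phi(z)$, $k\in\R$, of the linearized problem. The same holds for $\sax$ with axisymmetric modes. Our standing assumption is $\sax(0)>0$.

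\begin{remark}
This assumption holds for every $\cR>\cR_c$, by the classical positivity argument, cf.~\cite{Ve66}. Write $\UC=\cR\,r\omega(r)e_\theta$ with $\omega=a(r_2^2/r^2-1)$, $a>0$, and put $D_k=-\partial_r^2-r^{-1}\partial_r+r^{-2}+k^2$. The radial and azimuthal components of an axisymmetric mode solve
\begin{equation}\label{ode}
D_k(D_k+\lambda)u=2k^2\cR\omega v~,\qquad(D_k+\lambda)v=2a\cR u~,
\end{equation}
with $u=u'=v=0$ at the walls. For $\lambda\ge0$ both operators are disconjugate and have positive Green's functions. So \eqref{ode} reads $u=\cR^2G_{\lambda,k}u$ with a positive compact operator $G_{\lambda,k}$. The spectral radius of $\cR^2G_{\lambda,k}$ is an eigenvalue, is continuous in $\lambda$, and tends to zero as $\lambda\to\infty$. If it exceeds 1 at $\lambda=0$ for some $k$, which is the meaning of $\cR>\cR_c$, there is a mode with $\lambda>0$.
\end{remark}

A \emph{tail} with speed $c>0$ and wavenumber $k>0$ is a field
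\begin{equation}\label{tail}
T=e^{\lambda(t-x/c)+ikx}\Phi(z)+{\rm c.c.}~,\qquad\alpha:=\frac{\Re\lambda}{c}\in(0,\kappa/2]~,\qquad2\Re\lambda>\sax(2\alpha)~,
\end{equation}
whose first term is a nonzero axisymmetric normal mode. With $\ell=2\pi/k$, it is invariant under the shift $(x,t)\mapsto(x+\ell,t+\ell/c)$.

Tails exist for all large $c$. Take any axisymmetric mode $e^{\lambda_0t+ikx}\Phi_0$ with
\begin{equation}\label{half}
2\Re\lambda_0>\sax(0)~.
\end{equation}
Modes with $k=0$ decay, so we may assume $k>0$. The modes are the zeros of the characteristic determinant $\mathcal D(\lambda,k)$ of \eqref{ode}, an entire function which does not vanish identically in $\lambda$. By Hurwitz's theorem, $\mathcal D(\lambda,k+i\lambda/c)=0$ has a root $\lambda(c)$ which tends to $\lambda_0$ as $c\to\infty$. Since $\sax$ is continuous, \eqref{tail} holds for large $c$. Near onset, \eqref{half} includes the whole Eckhaus-stable band.

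There is a speed $c_1$, depending only on $\cR$ and $\Sigma$ and defined in \eqref{c1} below, for which the following two theorems hold.

\begin{theorem}\label{thex}
For every tail $T$ with speed $c>c_1$ there is exactly one entire axisymmetric solution $\Umf$ such that, for some $C$,
\begin{equation}\label{tailest}
\int_t^{t+1}\|\Umf(s)-T(s)\|_y\,ds\le Ce^{-2\alpha(y-ct)}\qquad\text{for all }y,t~.
\end{equation}
It is a modulated front: $\Umf=F(x-ct,x,z)$, where $F$ has period $2\pi/k$ in its second argument.
\end{theorem}

\begin{theorem}\label{thmain}
Let $\Umf$ be one of these fronts. Let $0<\beta\le\kappa$ and
\begin{equation}\label{rho}
0<\rho<\min\{\beta c-\sigma(\beta),\ \kappa(c-c_1)\}~.
\end{equation}
Let $U$ be any solution of \eqref{ns}, \eqref{con} on $t\ge0$ with $\|U(0)-\Umf(0)\|_y=\OO(e^{-\beta y})$ as $y\to+\infty$. Then there is a $C$ such that
\begin{equation}\label{main}
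\|U(t)-\Umf(t)\|_{ct+\xi}\le Ce^{-\rho t}\big(e^{-\beta\xi}+e^{-\kappa\xi}\big)\qquad\text{for all }\xi\in\R,\ t\ge0~.
\end{equation}
If $U$ is axisymmetric, $\sigma$ may be replaced by $\sax$. If $\|U(0)-\Umf(0)\|_y\le a\min\{1,e^{-\beta y}\}$ with $a$ small, then $C=\OO(a)$.
\end{theorem}

For $\beta=\kappa$ the condition \eqref{rho} reduces to $0<\rho<\kappa(c-c_1)$. So the theorem applies to every compactly supported perturbation of each of these fronts. Both theorems follow from the next proposition, which is the analog of \eqref{barrier}.

\begin{proposition}\label{propkey}
Let $c>c_1$. Assume that all solutions below are bounded by $M$, in the sense of Proposition~\ref{propbd}, for all $t\ge0$.

{\rm(a)} Let $U^1$ be axisymmetric with $|U^1|_{y,t}\le\omega_1(y-ct)$, where $\omega_1(\xi)\to0$ as $\xi\to+\infty$. Let $V=U^2-U^1$ satisfy $\|V(0)\|_y\le ae^{-\beta y}$, and assume $0<\beta\le\kappa$ and \eqref{rho}. Then $\|V(t)\|_{ct+\xi}$ is bounded as in \eqref{main}. The constant depends on the solutions only through $a$ and $\omega_1$, and it is $\OO(a)$ for small $a$. If $U^2$ is axisymmetric, $\sigma$ may be replaced by $\sax$.

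{\rm(b)} Let $T$ be a tail with speed $c$, and let $U$ be axisymmetric with $\|U(0)-T(0)\|_y\le ae^{-2\alpha y}$. Then $U$ satisfies \eqref{tailest} for $t\ge0$. The constant remains bounded as $c\to\infty$, provided that $a$ and $\Phi$ remain bounded and $\lambda$ converges to a $\lambda_0$ satisfying \eqref{half}.
\end{proposition}

\begin{proof}
(a) For integers $n\ge0$ put $D_n(y)=|V|_{y,n}$ and $E_n(y)=\int_n^{n+1}\|V(t)\|_y\,dt$. We write $C_*$ for constants which depend only on $\cR$ and $\Sigma$. Constants $C$ may also depend on $\beta,\rho,c$, but not on $a$ or on the parameters $A,\delta,y_0$ chosen below. Given $\delta>0$, let $y_0\ge0$ be so large that $\omega_1\le\delta$ on $[y_0-1,\infty)$. With $\zeta_m=y-cm-y_0$, we prove by induction that
\begin{equation}\label{ind}
D_m(y)\le Ae^{-\rho m}\big(e^{-\beta\zeta_m}+e^{-\kappa\zeta_m}\big)~.
\end{equation}
By \eqref{lip}, this holds for $m=0$ if $Cae^{-\beta y_0}\le A$. Assume it for all $m\le n$. We have
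\begin{equation}\label{duh}
V(t)=e^{tL}V(0)+\int_0^te^{(t-s)L}Pf(s)\,ds~,
\end{equation}
where $f=-(U^1\cdot\nabla)V-(V\cdot\nabla)U^1-(V\cdot\nabla)V$. By \eqref{bil}, $[f]_{y,m}\le C_*(|U^1|_{y,m}+D_m)D_m$.

For $s\in[m,m+1]$ split $f=f_++f_-$, where $f_+$ is the restriction to $x>cm+y_0$. On cells which meet the support of $f_+$ we have $\zeta_m>-1$. There the first term in \eqref{ind} dominates up to a constant, and $|U^1|_{y,m}+D_m\le C_*(\delta+A)$. On cells which meet the support of $f_-$ we have $\zeta_m<1$. There the second term dominates, and $|U^1|_{y,m}+D_m\le3M$. Hence, for all $y$,
\[
[f_+]_{y,m}\le C_*(\delta+A)Ae^{-\rho m}e^{-\beta\zeta_m}~,\qquad
[f_-]_{y,m}\le C_*Ae^{-\rho m}e^{-\kappa\zeta_m}~.
\]
We apply Lemma~\ref{lemlin}(c) to $V(0)$ and $f_+$ with exponent $\beta$ and some $\sigma'\in(\sigma(\beta),\beta c-\rho)$. We apply it to $f_-$ with exponent $\kappa$ and rate $\sigma(\kappa)+1$. Since $\zeta_m=\zeta_n+c(n-m)$, the sums over $m$ are geometric, with ratios $e^{\sigma'+\rho-\beta c}<1$ and $e^{\sigma(\kappa)+1+\rho-\kappa c}$. If $\kappa c-\rho\ge\sigma(\kappa)+2$, the second ratio is at most $e^{-1}$, and
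\[
E_n(y)\le e^{-\rho n}\Big(C\big(ae^{-\beta y_0}+(\delta+A)A\big)e^{-\beta\zeta_n}+C_*Ae^{-\kappa\zeta_n}\Big)~.
\]
We insert this in \eqref{lipav} and use $\zeta_n=\zeta_{n+1}+c$:
\begin{equation}\label{step}
D_{n+1}(y)\le e^{-\rho(n+1)}\Big(C\big(ae^{-\beta y_0}+(\delta+A)A\big)e^{-\beta\zeta_{n+1}}+C_*e^{\rho-\kappa c}Ae^{-\kappa\zeta_{n+1}}\Big)~.
\end{equation}
With the constant $C_*\ge1$ of this inequality we define
\begin{equation}\label{c1}
c_1=\kappa^{-1}\max\{\sigma(\kappa)+2,\ \log(2C_*)\}~.
\end{equation}
Then \eqref{rho} implies both $\kappa c-\rho\ge\sigma(\kappa)+2$ and $C_*e^{\rho-\kappa c}\le\frac12$. Choose $\delta$ and $A$ with $C(\delta+A)\le\frac12$, and then increase $y_0$ until $Cae^{-\beta y_0}\le A/2$. This closes the induction, and \eqref{ind} is the claim. For small $a$ we can keep $y_0$ fixed and take $A=2Ca$.

(b) We repeat the argument with $U^1=0$, $V=U$ and $\rho=0$. The induction hypothesis is now $D_m\le A(e^{-\alpha\zeta_m}+e^{-\kappa\zeta_m})$. Since $f$ is purely quadratic, $[f_+]_{y,m}\le C_*A^2e^{-2\alpha\zeta_m}$. The bound on $f_-$ is unchanged. In \eqref{duh} we write $e^{tL}U(0)=T(t)+e^{tL}(U(0)-T(0))$. We use Lemma~\ref{lemlin}(c) for axisymmetric fields, with exponent $2\alpha$ and $\sax(2\alpha)<\sigma'<2\alpha c$. This gives
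\begin{equation}\label{tb}
\int_n^{n+1}\|U-T\|_y\,dt\le C\big(ae^{-2\alpha y_0}+A^2\big)e^{-2\alpha\zeta_n}+C_*Ae^{-\kappa\zeta_n}~.
\end{equation}
The tail itself contributes at most $Ce^{-\alpha y_0}e^{-\alpha\zeta_n}$ to $E_n$. Because $e^{-2\alpha\zeta}\le e^{-\alpha\zeta}+e^{-\kappa\zeta}$, we obtain in place of \eqref{step}
\[
D_{n+1}\le\Big(C\big(e^{-\alpha y_0}+ae^{-2\alpha y_0}+A^2\big)+\tfrac12A\Big)\big(e^{-\alpha\zeta_{n+1}}+e^{-\kappa\zeta_{n+1}}\big)~.
\]
The induction closes for small $A$ and large $\alpha y_0$. For $\zeta_n\ge0$ the estimate \eqref{tailest} follows from \eqref{tb}, and for $\zeta_n<0$ it follows from $\|U\|_y\le M$.

In the limit described in (b), $\alpha c=\Re\lambda$ is bounded, $\sigma'$ can be kept fixed, and Lemma~\ref{lemlin}(c) is uniform as $\alpha\to0$. So $A$, $\alpha y_0$ and all constants can be chosen independently of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thex}]
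An axisymmetric field satisfying \eqref{con} can be written as
\begin{equation}\label{stream}
\mathcal J(\psi,v)=r^{-1}\partial_r(r\psi)\,e_x-\partial_x\psi\,e_r+v\,e_\theta~,\qquad\psi=\partial_r\psi=v=0\ \text{ at the walls}~.
\end{equation}
Multiply the pair $(\psi,v)$ of $T(0)$ by a cutoff which vanishes for $x<x_0$ and equals 1 for $x>x_0+1$. If $\alpha x_0$ is a sufficiently large constant, we obtain a smooth field $U(0)$ of finite energy with $\|U(0)\|_y\le1$ and $\|U(0)-T(0)\|_y\le Ce^{-2\alpha y}$. The global axisymmetric solution $U$ with this initial value is bounded by $M_0$. By Proposition~\ref{propkey}(b) it satisfies \eqref{tailest} for $t\ge0$. By \eqref{lip} and \eqref{lipav}, applied to $U$ and $0$, it tends to zero as $y-ct\to\infty$ in the sense of Proposition~\ref{propkey}(a).

Let $U^{(j)}(x,t)=U(x+j\ell,t+j\ell/c)$. Since $T$ is invariant under this shift, each $U^{(j)}$ satisfies \eqref{tailest} with the same constant, on its interval of definition. By \eqref{lipav}, $\|U^{(1)}(1)-U(1)\|_y\le Ce^{-2\alpha y}$. We apply Proposition~\ref{propkey}(a) from time 1, in the axisymmetric case and with $\beta=2\alpha$. The shift preserves $x-ct$, so there is a $\rho>0$ with
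\[
\|U^{(j+1)}(t)-U^{(j)}(t)\|_y=\OO(e^{-\rho j\ell/c})~,
\]
locally uniformly in $(y,t)$. By \eqref{lip} the sequence $U^{(j)}$ converges in the local energy norms. Its limit $\Umf$ is an entire axisymmetric solution which satisfies \eqref{tailest} and
\begin{equation}\label{twist}
\Umf(x+\ell,z,t+\ell/c)=\Umf(x,z,t)~.
\end{equation}
Thus $F(\xi,x,z)=\Umf(x,z,(x-\xi)/c)$ has period $\ell$ in $x$. It tends to zero as $\xi\to\infty$, by \eqref{tailest} and Lemma~\ref{lemreg}.

If two entire axisymmetric solutions satisfy \eqref{tailest}, then by \eqref{lipav} their difference obeys $\|V(s)\|_y\le Ce^{-2\alpha(y-cs)}$ for all $s$. Apply Proposition~\ref{propkey}(a) with the origin moved to $(cs,s)$, and let $s\to-\infty$. This gives $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By Proposition~\ref{propbd} there is a good time $t_0$ after which $U$ is bounded by $M$. Finitely many applications of \eqref{lip} give $\|U(t_0)-\Umf(t_0)\|_y\le ae^{-\beta y}$ for all $y$, with some finite $a$. Proposition~\ref{propkey}(a), with $U^1=\Umf$ and initial time $t_0$, proves \eqref{main}. In the situation of the last assertion we have $\|U(0)\|_y\le M_0+1$, so we can take $t_0=0$.
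\end{proof}

The proofs also apply to solutions on a finite time interval, with constants independent of its length.

\begin{remark}
Suppose that the tail is the most unstable mode for its decay rate, that is, $\alpha c=\sigma(\alpha)$. Since $\sigma$ is convex and $\sigma(\kappa)<\kappa c$, we then have $\sigma(\beta)<\beta c$ for all $\beta\in(\alpha,\kappa]$. Hence every perturbation which decays at any exponential rate faster than the front is forgotten. This threshold is sharp: a time translate of $\Umf$ differs from it by $\OO(e^{-\alpha y})$ and does not converge to it. With $\sax$ in place of $\sigma$, such tails exist for all small $\alpha$, with speed $c=\sax(\alpha)/\alpha$.
\end{remark}

\section{The flow behind the front}\label{swake}

At an arbitrary Reynolds number the instability need not saturate in steady vortices, so an assumption is needed to identify the flow behind the front. Our assumption concerns only the periodic problem. Fix $(\lambda_0,k)$ satisfying \eqref{half}, and consider the fronts whose tails have $\lambda=\lambda(c)\to\lambda_0$ and $\|\Phi\|_{L^2(\Sigma)}=1$.

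\medskip\noindent{\bf(H1)} In the class of $\ell$-periodic axisymmetric fields satisfying \eqref{con}, there is an equilibrium $\Utv$ with $\partial_x\Utv\ne0$ and with two further properties. The linearization at $\Utv$ has an algebraically simple eigenvalue zero, and the rest of its spectrum lies in the open left half plane. Every entire solution $H$ with
\[
\int_t^{t+1}\big\|H(s)-(e^{\lambda_0s+ikx}\Phi_0+{\rm c.c.})\big\|_0\,ds=\OO(e^{2\Re\lambda_0t})\qquad(t\to-\infty)~,
\]
for an eigenfunction $\Phi_0\ne0$, converges to a translate of $\Utv$ as $t\to\infty$.

\begin{theorem}\label{thwake}
Assume {\rm(H1)}. For every sufficiently large $c$ there are $\nu>0$ and a translate $U_*$ of $\Utv$ such that
\begin{equation}\label{wake}
|\Umf-U_*|+|\nabla(\Umf-U_*)|\le Ce^{\nu(x-ct)}~.
\end{equation}
\end{theorem}

\begin{proof}
Let $Q=(0,\ell)\times\Sigma$. Let $\nu_0>0$ be smaller than the spectral gap in (H1). For an entire solution $U$ define
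\[
d(s)=\min_{x_0}\|U-\Utv(\cdot+x_0)\|_{L^2((s,s+1)\times Q)}~,\qquad d^*(s)=\sup_{s'\in\R}e^{-\nu_0|s-s'|}d(s')~.
\]
Denote a minimizing translate by $U_s$. Comparing on the overlap of two time intervals gives
\begin{equation}\label{chain}
\|U_s-U_{s'}\|_{L^2(Q)}\le C(d(s)+d(s'))\qquad\text{for }|s-s'|\le\tfrac12~.
\end{equation}

\emph{Step 1. There is a $\delta>0$ such that, for all sufficiently fast fronts, $d^*(s)\le\delta$ implies $d(s)\le\frac12d^*(s)$.} Otherwise there are fronts $U^n$ with speeds $c_n\to\infty$ such that, after a shift in time, $\varepsilon_n=d^*(0)\to0$ and $d(0)>\varepsilon_n/2$. Let $v_n=(U^n-U^n_0)/\varepsilon_n$. Since $d(s)\le\varepsilon_ne^{\nu_0|s|}$, \eqref{chain} gives $\|v_n\|_{L^2((s,s+1)\times Q)}\le Ce^{\nu_0|s|}$.

The field $v_n$ has the symmetry \eqref{twist}, because $U_0^n$ is steady and $\ell$-periodic. Together with \eqref{lipav} this gives $|v_n|_{y,s}\le Ce^{\nu_0(|s|+|y|/c_n)}$. By Lemma~\ref{lemreg}, $v_n$ solves a linear Stokes system with bounded lower order coefficients. By Lemma~\ref{lemlin}(a) it is locally bounded in $H^1$ of space and time. Along a subsequence, $U_0^n$ converges to a translate $U_\infty$ of $\Utv$, and $v_n\to v$ locally in $L^2$.

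The limit $v$ is $\ell$-periodic, solves the linearized equation at $U_\infty$ for all $t\in\R$, and grows at most like $e^{\nu_0|t|}$. By the choice of $\nu_0$ it is a constant multiple of $\partial_xU_\infty$. By minimality, $v_n$ is orthogonal to $\partial_xU^n_0$ in $L^2((0,1)\times Q)$, so $v=0$. But the norm of $v_n$ in this space exceeds $\frac12$, a contradiction.

\emph{Step 2. For all sufficiently fast fronts, $d(s)\le\delta$ for all large $s$.} It suffices to prove this along a subsequence of any sequence of fronts $U^n$ with $c_n\to\infty$. By Lemma~\ref{lemreg} and \eqref{twist}, arbitrary time translates of the $U^n$ have a subsequence which converges, locally uniformly, to an $\ell$-periodic entire solution.

By (H1), the circle of translates of $\Utv$ is exponentially stable in the periodic problem \cite{He81}. In view of Lemma~\ref{lemreg}, there are $\delta'\in(0,\delta)$ and $S>0$ such that, for periodic entire axisymmetric solutions,
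\[
d(s)\le\delta'\quad\Longrightarrow\quad d<\delta\text{ on }[s,s+S]\ \text{ and }\ d(s+S)<\delta'~.
\]
By compactness this implication also holds for $U^n$, for all $s$, once $n$ is large.

Now let $H$ be a limit of the untranslated $U^n$. The constant in \eqref{tailest} is uniform in $n$, by Proposition~\ref{propkey}(b), and a subsequence of the profiles $\Phi$ converges to an eigenfunction $\Phi_0\neq0$. So $H$ is as in (H1), and $d(s_0)<\delta'$ for some $s_0$. The same inequality holds for $U^n$ with $n$ large. Iterating the implication proves the claim.

\emph{Step 3.} By Step 2 there is an $s_1$ such that $d^*\le\delta$ on $[s_1,\infty)$. Since $e^{-\nu_0|s-s'|}d^*(s')\le d^*(s)$, Step 1 gives
\[
d^*(s)\le\max\{Ce^{-\nu_0(s-s_1)},\ \tfrac12d^*(s)\}\qquad(s\ge s_1)~.
\]
Hence $d$ decays exponentially. By \eqref{chain}, $U_s$ converges exponentially to a translate $U_*$. Interpolation with Lemma~\ref{lemreg} gives exponential convergence of $\Umf(t)$ to $U_*$ in $C^1(\overline Q)$, and \eqref{twist} turns this into \eqref{wake}.
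\end{proof}

Let $\cL$ be the three-dimensional linearization at $\Utv$. For $|\eta|\le k/2$ let $\cL_\eta$ be its restriction to Bloch waves $e^{i\eta x}v$ with $\ell$-periodic $v$, subject to \eqref{con}. This family is analytic in $\eta$, also at $\eta=0$, because the substitution $v=w-i\eta(0,Bw_{({\rm x})})$ makes the constraints independent of $\eta$. The usual diffusive stability condition is the following.

\medskip\noindent{\bf(H2)} The spectra of the $\cL_\eta$ lie in the open left half plane, except for an algebraically simple eigenvalue zero of $\cL_0$. Its continuation is $\mu(\eta)=-d_0\eta^2+\OO(\eta^3)$ with $d_0>0$.

\begin{theorem}\label{thdiff}
Assume {\rm(H1)} and {\rm(H2)}, let $c$ be as in Theorem~\ref{thwake}, and translate $\Utv$ so that $\Utv=U_*$. Let $0<\beta\le\kappa$ with $\beta c>\sigma(\beta)$. If $V_0$ satisfies \eqref{con} and $\delta=\|\jx(1+e^{\beta x})V_0\|_{H^2}$ is sufficiently small, then the strong solution $\Umf+V$ with $V(0)=V_0$ exists for all $t\ge0$ and satisfies \eqref{main} and \eqref{gauss}.
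\end{theorem}

\begin{proof}
As in \cite{ES00,ES02}, the front acts on the bulk as an exponentially decaying force. We have
\begin{equation}\label{veq}
\partial_tV=\cL V-P(V\cdot\nabla)V+Pg~,\qquad g=-((\Umf-U_*)\cdot\nabla)V-(V\cdot\nabla)(\Umf-U_*)~.
\end{equation}
This semilinear equation is locally well posed in the norm $\|\jx V\|_{H^{7/4}}$. We separate a phase from $V$ by the method of \cite{JZ11,JNRZ13}, applied to the stream function. Below, $\|\cdot\|$ is the $L^2$ norm and a prime is the axial derivative of a periodic profile.

\emph{The ansatz.} In the notation \eqref{stream}, write $U_*=\mathcal Ju_*$. The critical Bloch wave is axisymmetric, since its eigenvalue is simple. It has the form $\mathcal J\big(e^{i\eta x}(u_*'+i\eta u_1+\OO(\eta^2))\big)$, with $u_1$ real, smooth and periodic. For $\phi=\phi(x,t)$ put
\[
W(\phi)=\mathcal J\big(u_*(x+\phi)+\phi_xu_1(x+\phi)\big)~,\qquad W_1\phi=\mathcal J(\phi u_*'+\phi_xu_1)~.
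\]
Both fields satisfy \eqref{con}, and $W_1$ is the linearization of $W$ at $\phi=0$. Let $\phi_{(2)}$ be the list of $\phi_{xx}$, $\phi_t$ and their first two $x$-derivatives, and let $\phi_{(1)}=(\phi_x,\phi_{(2)})$. Let $\mathcal F(U)$ be the right hand side of \eqref{ns} without the pressure. By the chain rule,
\begin{equation}\label{res}
\mathcal F(W)-\partial_tW=G_0(x+\phi)+\phi_xG_1(x+\phi)+G_2(x+\phi)\phi_{(2)}+\OO(|\phi_{(1)}|^2)~,
\end{equation}
with smooth periodic coefficients $G_j$.

Since $U_*$ is an equilibrium, $G_0=\nabla\pi_0+h_0(x)e_x$, where $\pi_0$ and $h_0$ are periodic and $\bar\pi_0=0$. Linearize \eqref{res}, insert $\phi=e^{i\eta x}$, and compare with the terms of order $\eta$ in the eigenvalue equation. Because $\mu'(0)=0$, this gives $G_1=\nabla\pi_1+\pi_0'e_x+h_1(x)e_x$ with periodic $\pi_1$ and $h_1$. Every field $h(x,t)e_x$ is a gradient. Subtracting also $\nabla\big(\pi_0(x+\phi)+\phi_x\pi_1(x+\phi)\big)$, we see that modulo gradients
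\[
\mathcal F(W)-\partial_tW=G_2(x+\phi)\phi_{(2)}+\OO(|\phi_{(1)}|^2)~,\qquad(\cL-\partial_t)W_1\phi=G_2(x)\phi_{(2)}~.
\]
Define $Z$ by $U_*+V=W(\phi)+Z$. Then \eqref{veq} becomes
\begin{equation}\label{yeq}
(\partial_t-\cL)(W_1\phi+Z)=P\cN~,
\end{equation}
where, as long as $\phi_{(1)}$ is bounded,
\begin{equation}\label{N}
|\cN|\le C\Big(|\phi||\phi_{(2)}|+|\phi_{(1)}|^2+\big(|\phi|+|\phi_{(1)}|+|Z|\big)\big(|Z|+|\nabla Z|\big)\Big)+|g|~.
\end{equation}

\emph{Linear estimates.} For small $\eta$, let $m_f(\eta)$ be the coefficient of the critical Bloch wave in the Bloch transform of $Pf$. Multiplication by $x$ corresponds to differentiation in $\eta$, so $\|m_f\|_{H^1}\le C\|\jx f\|$. Let $\chi_0(\eta)$ be an even cutoff with small support, equal to 1 near 0. Let $\chi_1(t)$ be smooth, zero for $t\le1$ and one for $t\ge2$. Set
\[
S_c(t)f=\chi_1(t)\int\chi_0(\eta)e^{i\eta x+\mu(\eta)t}m_f(\eta)\,d\eta~,\qquad S_r(t)=e^{t\cL}P-W_1S_c(t)~.
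\]
By (H2), $\Re\mu\le-d_0\eta^2/2$ on the support of $\chi_0$, and the rest of the analytic semigroup decays exponentially, together with its $\eta$-derivative. For $t\ge2$ the critical part of $S_r$ carries a factor $\OO(\eta^2)$. Plancherel's theorem gives
\begin{equation}\label{lin}
\begin{aligned}
\|x^n\partial_x^i\partial_t^jS_c(t)f\|&\le C(1+t)^{-1/4+n/2-i/2-j}\|\jx f\|\qquad(n=0,1)~,\\
\|S_r(t)f\|_{H^{7/4}}&\le Ct^{-7/8}(1+t)^{-3/8}\|\jx f\|~,\\
\|xS_r(t)f\|_{H^{7/4}}&\le C(1+t^{-7/8})\|\jx f\|~.
\end{aligned}
\end{equation}
For $f=V_0$ the singularities at $t=0$ are absent if we use $\|\jx V_0\|_{H^2}$. We now choose
\[
\phi(t)=S_c(t)V_0+\int_0^tS_c(t-s)\cN(s)\,ds~.
\]
This involves only times $s\le t-1$, so it defines $\phi$ and $Z$ for as long as $V$ exists. Also $\phi(0)=0$. By \eqref{yeq}, $Z$ is given by the same formula with $S_r$ in place of $S_c$.

\emph{Nonlinear estimates.} Let $\Theta(t)$ be the supremum over $s\le t$ of
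\begin{multline*}
(1+s)^{1/4}\|\phi\|+(1+s)^{3/4}\|\phi_x\|+(1+s)^{5/4}\big(\|\phi_{(2)}\|+\|Z\|_{H^{7/4}}\big)\\
+(1+s)^{-1/4}\|x\phi\|+(1+s)^{1/4}\|x\phi_{(1)}\|+\|xZ\|_{H^{7/4}}~,
\end{multline*}
and suppose $\Theta\le1$. The Fourier transform of $\phi$ has compact support, and $\|u\|_\infty^2\le\|u\|\|u_x\|$ on the line. Hence
\[
\|\jx\phi\|_\infty+\|\jx\phi_{(1)}\|_\infty+\|\jx Z\|_\infty\le C\Theta~,\qquad\|\phi_{(1)}\|_\infty\le C\Theta(1+t)^{-1}~.
\]
So \eqref{N} gives
\begin{equation}\label{Nest}
\|\jx\cN(t)\|\le C\Theta^2(1+t)^{-5/4}+\|\jx g(t)\|~.
\end{equation}

To bound $g$, note that $\|\jx V\|_{H^{7/4}}\le C\Theta(1+t)^{1/4}$. Fix $\rho$ as in \eqref{rho} and put $\xi=x-ct$. For $\xi\le-\rho t/(2\kappa)$, the coefficients in $g$ are exponentially small in $t$ by \eqref{wake}. For $\xi\ge-\rho t/(2\kappa)$, Theorem~\ref{thmain} gives $\|V\|_{ct+\xi}\le C\delta e^{-\rho t/2}\min\{1,e^{-\beta\xi}\}$. On these cells we use $\|V\|_{H^1}\le C\|V\|_{L^2}^{3/7}\|V\|_{H^{7/4}}^{4/7}$. Together, $\|\jx g\|\le C(\delta+\Theta)e^{-2\vartheta t}$ for some $\vartheta>0$. On a fixed interval $[0,t_0]$ the local theory gives $\|\jx g\|\le C(t_0)\delta$ for small $\delta$. Therefore
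\[
\|\jx g(t)\|\le\big(C(t_0)\delta+Ce^{-\vartheta t_0}\Theta\big)e^{-\vartheta t}~.
\]
For $n\le5/4$ one has $\int_0^t(1+t-s)^{-n}(1+s)^{-5/4}ds\le C(1+t)^{-n}$, and the singularities in \eqref{lin} are integrable. Thus \eqref{lin} and \eqref{Nest} yield
\[
\Theta\le C(t_0)\delta+Ce^{-\vartheta t_0}\Theta+C\Theta^2~.
\]
We take $t_0$ large and then $\delta$ small. By continuity $\Theta\le C\delta$ for all times, and $V$ exists globally.

\emph{Asymptotics.} These bounds give $V=\phi\,\partial_xU_*+\OO(t^{-1})$ uniformly in $\Omega$. Set
\[
m_\infty=m_{V_0}(0)+\int_0^\infty m_{\cN(s)}(0)\,ds~.
\]
We compare $\phi$ with $m_\infty\int e^{i\eta x-d_0\eta^2t}d\eta$, using $\|\jx\cN(s)\|\le C(1+s)^{-5/4}$. In both expressions the times $s\ge t/2$ contribute $\OO(t^{-3/4})$. For $s\le t/2$ we use
\[
|m_f(\eta)-m_f(0)|\le C|\eta|^{1/2}\|\jx f\|~,\qquad
|e^{\mu(\eta)(t-s)}-e^{-d_0\eta^2t}|\le C(|\eta|^3t+\eta^2s)e^{-d_0\eta^2t/4}~.
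\]
After integration in $\eta$ and $s$ both errors are $\OO(t^{-3/4})$. This proves \eqref{gauss} with $V_*=m_\infty\sqrt{\pi/d_0}$.
\end{proof}

\begin{remark}
In the setting of \cite{ES00}, that is, near onset and at the critical wavenumber, (H1) is the supercritical bifurcation of the Taylor vortices \cite{CI94} and (H2) is the spectral picture of \cite{Schn98}. We do not verify these hypotheses at other Reynolds numbers. They are not used in Theorems~\ref{thex} and~\ref{thmain}.
\end{remark}

\begin{remark}
The speed $c_1$ comes from energy estimates and is not optimal. It bounds the speed with which any disturbance can advance, including a turbulent one. We do not know the smallest speed for which Theorem~\ref{thmain} holds, nor whether it can equal the linear spreading speed.
\end{remark}

\end{document}
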